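# Invariant operators on projective and conformal manifolds. The curved classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invariant linear differential operators between irreducible bundles on curved projective and conformal manifolds, including all those which vanish on the flat model. Each of them is the sum of a member of a polynomial family in the density weight and an exceptional operator. The latter is either a curved analogue of a flat operator, or a cup product of a BGG operator with a power of the Cartan curvature. Both parts are counted by closed formulae.

This covers all pairs of bundles in projective geometry and in odd dimensional conformal geometry. For even dimensional conformal structures it holds unless the source begins or the target ends a BGG sequence. If just one of these happens, we still determine the dimension. If both do, our result is partial.

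## 1. Introduction

The invariant linear operators on the flat models of projective and conformal geometry have long been known from the theory of generalized Verma modules, see [Boe, Collingwood, 85], [Eastwood, Rice, 87]. The calculus of [Čap, Slovák, Souček, 95] was designed for the construction and classification of invariant operators on curved manifolds. Much of the later work concerned the curved analogues of the flat operators. They exist for all operators in the Bernstein–Gelfand–Gelfand (BGG) sequences, see [Čap, Slovák, Souček, 01], [Calderbank, Diemer, 01]. In conformal geometry they exist in all cases except possibly for the longest operators in even dimensions, [Eastwood, Slovák, 97], and there they may indeed fail to exist, [Graham, 92], [Gover, Hirachi, 04].

Most invariant operators, however, contain the curvature in their coefficients and vanish on the flat model. Operators of low order were studied in [Wünsch, 86]. The invariant theory of [Bailey, Eastwood, Graham, 94] and [Gover, 01] deals with scalar invariants. The closest result is due to [Alexakis, 06], who constructed families of operators between conformal densities and proved their completeness under restrictions on the weights and degrees. To our knowledge, a classification for arbitrary irreducible bundles has not been available for either geometry.

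Our goal is to provide it. Let $V$ and $V'$ be the representations inducing the two bundles, and let $W$ be the graded space of jets of the linearized curvature. Call an operator *deformable* if it belongs to a polynomial family in which both bundles are twisted by the same arbitrary density weight. We shall prove that the deformable operators form a space of dimension
$$\chi(V,V')=\sum_{k\ge0}\,[S^kW\otimes V:V'],$$
a finite sum of tensor product multiplicities. A complement is spanned either by a curved analogue of the flat operator, if there is one, or by the operators
$$s\mapsto p\,\varphi(\kappa\wedge\dots\wedge\kappa\wedge d^\nabla Ls)$$
between bundles from two BGG sequences. Here $\kappa$ is the curvature of the normal Cartan connection, $L$ and $p$ are the splitting and projection operators, and $\varphi$ is a homomorphism of finite dimensional $\mathfrak g$-modules. There are no other invariant operators. The precise statement, with the restriction in even dimensions, is Theorem 5.4.

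Several ingredients are borrowed. Linearizing the jets of a structure is the idea behind the jet isomorphism theorem of [Fefferman, Graham, 12]. We replace the ambient metric by the derivative of a canonical map with respect to the weight, in the spirit of [Jantzen, 79]. The cup products come from [Calderbank, Diemer, 01]. Constructions for generic weights are familiar from invariant quantization, see e.g. [Šilhan, 09]. Counting by an Euler characteristic and a correction appears, for flat space, in [Henning, Lu, Melia, Murayama, 17].

The paper is organized as follows. Section 2 collects the facts on the flat model. In Section 3 we attach a leading term to each invariant operator and give a homological condition for all leading terms to occur. The homology is computed in Section 4, and the classification follows in Section 5. The last section treats the excluded bundles and some examples.

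## 2. The flat model

**2.1. The setting.** Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be $\mathfrak{sl}(n+1,\mathbb C)$, $n\ge2$, with the projective grading, or $\mathfrak{so}(n+2,\mathbb C)$, $n\ge3$, with the conformal one. Put $\mathfrak b=\mathfrak g_0\oplus\mathfrak g_1$. By *the even case* we mean the conformal one with $n=2m$.

The letters $V,V'$ denote irreducible finite dimensional representations of $\mathfrak g_0$, with $\mathfrak g_1$ acting trivially. The letters $F,F'$ denote irreducible finite dimensional $\mathfrak g$-modules, and $[\ :\ ]$ denotes multiplicity. A *module* is a $\mathfrak b$-module which is completely reducible over $\mathfrak g_0$, such that the grading element has finite dimensional eigenspaces and its eigenvalues, the *degrees*, lie in finitely many sets $d+\mathbb N$. All Ext groups are taken relative to $\mathfrak g_0$.

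Each module $Y$ is a graded module over the polynomial ring $A=S(\mathfrak g_1)$, whose augmentation ideal is denoted by $\mathfrak m$. We write $H_j(Y)=H_j(\mathfrak g_1,Y)=\operatorname{Tor}^A_j(\mathbb C,Y)$. Then $H_j(Y_1\otimes Y_2)\cong\operatorname{Tor}_j^A(Y_1,Y_2)$, so a tensor product is $A$-free if one of its factors is. For a fixed target $V'$ we put
$$T^j(Y)=\operatorname{Ext}^j_{\mathfrak b}(Y,V')=\operatorname{Hom}_{\mathfrak g_0}(H_j(Y),V').$$

**2.2. Induced modules.** For a finite dimensional $\mathfrak b$-module $U$, let $J(U)$ be the $\mathfrak g$-module of polynomial sections of the corresponding homogeneous bundle over the big cell $\mathfrak g_{-1}$. Evaluation at the origin gives the Frobenius reciprocity $\operatorname{Ext}^j_{\mathfrak g}(Y,J(U))=\operatorname{Ext}^j_{\mathfrak b}(Y,U)$. Since $J(V)\cong A\otimes V$ over $\mathfrak g_0$, the Koszul complex shows
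$$\sum_j(-1)^j\dim T^j(Y\otimes J(V))=[Y\otimes V:V'].\tag{1}$$

The generalized Verma module $P(V)=A\otimes V$ is contragredient to $J(V)$. The canonical map $P(V)\to J(V)$ is the identity on $V$, and its image is the unique simple submodule of $J(V)$. Both modules have finite length and are finitely generated over $A$.

**2.3. Known facts.** We shall use the following results.

(a) [Kostant, 61]. The representations $H_i(F)$, $0\le i\le n$, are irreducible, except that $H_m(F)$ has two summands in the even case. The degrees increase with $i$. All these summands, for all $F$ and $i$, are mutually non-isomorphic. We call them the *BGG types*. They are exactly the $V$ for which $J(V)$ has a regular integral infinitesimal character.

(b) [Lepowsky, 77]. With $J_i(F)=J(H_i(F))$ and $P_i(F)=P(H_i(F))$, there are mutually contragredient exact sequences
$$0\to F\to J_0(F)\xrightarrow{D_0}\dots\to J_n(F)\to0,\qquad 0\to P_n(F)\to\dots\to P_0(F)\to F\to0 .$$
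All components of the operators $D_i$ are non-zero.

(c) [Boe, Collingwood, 85], see also [Shaynkman, Tipunin, Vasiliev, 06]. Let $Z_i(F)$ be the image of $P_i(F)$ in $P_{i-1}(F)$. It is simple, unless $i\le m$ in the even case. Then there is an exact sequence
$$0\to Z_{n+1-i}(F)\to Z_i(F)\to Q_i(F)\to0,$$
where $Q_i(F)$ is the sum of the simple quotients of $P_i(F)$. The first two modules have the same rank, so $Q_i(F)$ is a torsion $A$-module.

(d) [Boe, Collingwood, 85], [Eastwood, Rice, 87]. We have $\dim\operatorname{Hom}_{\mathfrak g}(J(V),J(V'))\le1$. The operators of positive order between BGG types are the components of the $D_i$ and, in the even case, the long operators $J_i(F)\to J_{n-i}(F)$, $i<m$.

(e) [Jantzen, 79]. For summands $V\subset H_i(F)$ and $V^+\subset H_{i+1}(F)$, translation across a wall yields an exact sequence
$$0\to J(V^+)\to\Theta\to J(V)\to0.$$
Here $\Theta$ is a direct summand in the tensor product of a finite dimensional $\mathfrak g$-module with some $J(V_s)$ of singular infinitesimal character.

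We call $H_0(F)$ *initial* and $H_n(F)$ *terminal*. In the even case, let $e=e(V,V')\in\{0,1,2\}$ be the number of true statements among "$V$ is initial" and "$V'$ is terminal". In all other cases put $e=0$.

For $F=\mathfrak g$ we write simply $J_i$ and $P_i$, and we put
$$Z=Z_2(\mathfrak g),\qquad W=J_1/D_0J_0 .$$
The module $W$ is contragredient to $Z$, and $D_1$ embeds it into $J_2$. It lives in degrees $d\ge2$, and its part of degree $d$ is the difference of the corresponding parts of $J_1$ and $J_0$.

**2.4. Variation of the weight.** Let $U[t]$ be $U$ twisted by the character which raises the degrees by $t\in\mathbb C$. An element $\xi\in\mathfrak g$ acts on $J(U[t])$ by $\xi_t=\xi+t\mu_\xi$, where $\mu_\xi$ is multiplication by a function. This function is zero for $\xi\in\mathfrak g_{-1}$ and constant for $\xi\in\mathfrak g_0$. For $\xi\in\mathfrak g_1$ it is a fixed non-zero multiple of the linear function $\xi$ on $\mathfrak g_{-1}$.

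For a $\mathfrak g$-homomorphism $\psi\colon Y\otimes J(U)\to J(U')$, the cocycle $\xi\mapsto\psi\circ(1\otimes\mu_\xi)-\mu_\xi\circ\psi$ defines a class
$$\beta(\psi)\in\operatorname{Ext}^1_{\mathfrak g}(Y\otimes J(U),J(U')).$$
It obeys the Leibniz rule for compositions and vanishes on maps which are linear over functions. It also vanishes if $\psi$ extends to a polynomial family of homomorphisms $Y\otimes J(U[t])\to J(U'[t])$, as one sees by differentiating at $t=0$.

Let $X_a\in\mathfrak g_{-1}$ and $\xi^a\in\mathfrak g_1$ be dual bases, and let $C(U)$ be the Casimir eigenvalue on $P(U)$. For $u\in J(V)$ of irreducible $\mathfrak g_0$-type $U$, the formula for the Casimir element gives
$$2\sum_a\xi^a_tX_au=\bigl(C(V[t])-C(U[t])\bigr)u=\bigl(C(V)-C(U)+b\,t\,(\deg U-\deg V)\bigr)u,\tag{2}$$
with a constant $b\ne0$.

**Lemma.** *If $D\colon J(V)\to J(V')$ is a non-zero invariant operator of positive order, then $\beta(D)\ne0$.*

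*Proof.* Let $D^0\colon J(V)\to V'$ be its value at the origin, and choose $u$ of type $V'$ with $D^0u\ne0$. If $\beta(D)=0$, there is a map $D^1$ with $(D^0+tD^1)\circ\xi_t=O(t^2)$ for all $\xi\in\mathfrak g_1$. Since $C(V)=C(V')$, formula (2) gives $tD^0u=O(t^2)$, a contradiction. $\square$

## 3. The leading terms

**3.1. Invariant operators.** Our manifolds carry the structures in question with a connected structure group $B$. In the conformal case the signature is arbitrary, and a spin structure is assumed if needed. An *invariant operator* is a linear differential operator given by a universal polynomial formula in the covariant derivative and the curvature of a distinguished connection, which is independent of the choice of this connection. The space of such operators between the bundles induced by $V$ and $V'$ is denoted by $\operatorname{Inv}(V,V')$.

We shall use the equivalent description in coordinates. A projective structure is given by the trace-free part $h$ of the Christoffel symbols. A conformal structure is given by a metric $\eta(\exp(h)\cdot,\cdot)$, where $\eta$ is the flat metric and $h$ is symmetric and trace-free. Here $\exp(-h/2)$ identifies the flat bundles with the curved ones. In both cases $h$ is a section of the flat bundle induced by $H_1(\mathfrak g)$, and $B$ acts linearly on $h$ and on the sections $s$.

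Let $J_i^+$ be the part of $J_i$ of degree at least two. A chart is *adapted* if the Taylor series of $h$ has only terms in $J_1^+$. Normal coordinates are adapted. Two adapted charts differ by an element of $B$ and an element of the group $N$ of formal diffeomorphisms $x+O(|x|^3)$. The group $N$ is generated by the vector fields in $J_0^+$. Taking values at the origin, we identify $\operatorname{Inv}(V,V')$ with the space of polynomial maps
$$f\colon J_1^+\times J(V)\to V',$$
linear in the second argument, which are $N$-invariant and $\mathfrak b$-equivariant. Equivariance under the grading element shows that this space is finite dimensional.

Let $I^k$ be the space of $N$-invariant maps of this kind, not necessarily equivariant, which vanish to order $k$ at $h=0$. The homogeneous part of order $k$ in $h$ is called the *leading term of curvature degree $k$*.

**3.2. Lemma.** *The leading term identifies the $\mathfrak b$-module $I^k/I^{k+1}$ with the space of linear maps $S^kW\otimes J(V)\to V'$ which vanish in almost all degrees.*

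*Proof.* A vector field $X\in J_0^+$ changes $h$ infinitesimally by $D_0X$ plus terms vanishing at $h=0$. So the leading term of an invariant is unchanged by the translations $h\mapsto h+D_0X$, and it descends to $W=J_1^+/D_0J_0^+$.

Conversely, choose a $\mathfrak g_0$-invariant complement $\Sigma\cong W$ to $D_0J_0^+$. The map $D_0$ is injective on $J_0^+$. For $X$ of degree $d$, the element $\exp X$ changes $h$ by $D_0X$ and terms of higher degree. Proceeding degree by degree, we find a unique $\nu(h)\in N$ which moves $h$ into $\Sigma$. Its coefficients are polynomial in $h$, and $\nu(0)=\operatorname{id}$. If $f$ is a map on $\Sigma\times J(V)$, homogeneous of order $k$ in $h$, then $f(\nu(h)\cdot(h,s))$ is $N$-invariant with leading term $f$. $\square$

Thus the leading terms of invariant operators lie in $T^0(S^kW\otimes J(V))$. For $k=0$ this is the space of flat operators. The following map will show that the leading terms extend.

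**3.3. Lemma.** *There is a $\mathfrak b$-homomorphism $\tau\colon Z\to J_1^+$ whose composition $\sigma\colon Z\to W$ with the projection is a $\mathfrak g$-homomorphism, bijective in the lowest degree. Outside the even case, $\sigma$ is an isomorphism. In the even case, its image is $Q=Q_2(\mathfrak g)$, and both its kernel and its cokernel are isomorphic to $R=Z_{n-1}(\mathfrak g)$.*

*Proof.* Let $S_t\colon P_1\to J_1$ be the canonical map for $H_1(\mathfrak g)[t]$. It is polynomial in $t$, $\mathfrak g_0$-equivariant, and satisfies $S_t(\xi z)=\xi_tS_t(z)$ for $\xi\in\mathfrak g_1$. Since $S_0$ vanishes on $Z$, the restriction $\tau$ of the derivative $S_0'$ to $Z$ is a $\mathfrak b$-homomorphism.

Let $d$ be the degree of $H_2(\mathfrak g)$. By 2.3(c), $S_0$ is bijective in degrees below $d$, and its kernel in degree $d$ is the generating subspace $H_2(\mathfrak g)$ of $Z$. Take $u\in J_1$ of a type occurring in $H_2(\mathfrak g)$, and put $z(t)=\sum_a\xi^aS_t^{-1}X_au$. This is regular at $t=0$, and (2) gives $S_tz(t)=b'tu$ with $b'\ne0$. Hence $z(0)\in Z$ and
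$$\tau z(0)+S_0z'(0)=b'u.$$
Since $D_1S_0=0$, we get $D_1\tau z(0)=b'D_1u$. So $\sigma$ is surjective, and thus bijective, in degree $d$.

By 2.3(c) and contragredience, there is a $\mathfrak g$-homomorphism $Z\to W$ with the stated image, kernel and cokernel. After rescaling on each simple summand of its image, it agrees with $\sigma$ on the generators of $Z$, and hence everywhere. $\square$

**3.4. Proposition.** *Assume that $\sigma$ induces injections $T^1(S^lW\otimes J(V))\to T^1(S^lZ\otimes J(V))$ for all $l>k$. Then each element of $T^0(S^kW\otimes J(V))$ is the leading term of an invariant operator.*

*Proof.* By 3.2, there is a $\mathfrak g_0$-equivariant $f\in I^k$ with the given leading term, and $\mathfrak g_1f\subset I^{k+1}$. Assume inductively that $\mathfrak g_1f\subset I^l$ for some $l>k$. The leading terms of the $\xi f$, $\xi\in\mathfrak g_1$, form a cocycle with a class in $T^1(S^lW\otimes J(V))$.

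Let $f^{[l]}$ be the part of $f(\tau z,s)$ which is homogeneous of order $l$ in $z$. Since $\tau$ is linear and $\mathfrak b$-equivariant, the pullback of our cocycle by $\sigma$ is the coboundary of $f^{[l]}$. By the assumption, the original class vanishes. So we can correct $f$ by a $\mathfrak g_0$-equivariant element of $I^l$ to achieve $\mathfrak g_1f\subset I^{l+1}$. The procedure stops, because $W$ has only positive degrees. $\square$

## 4. The homology

**4.1. Lemma.** *Let $F_1$ be any finite dimensional $\mathfrak g$-module and $j\ge2$.*

1. *If $V$ is not a BGG type, then $H_j(F_1\otimes J(V))=0$.*
2. *If $V\subset H_i(F)$, then $H_j(F_1\otimes J(V))\cong H_{j+i}(F_1\otimes F)\oplus H_{j+i+1}(F_1\otimes F)$.*

*Proof.* (1) Filtering $F_1$ by trivial $A$-modules, we may assume $F_1=\mathbb C$. Each type $U$ in $H_*(J(V))$ yields the same infinitesimal character as $V$, and its weights are congruent to those of $V$ modulo the root lattice.

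Write the $\rho$-shifted weight of $V$ as $(x\,|\,y)$ in the standard coordinates, where $x$ determines the degree. The entries of $y$ are congruent modulo $\mathbb Z$ and distinct. In the conformal case they lie in $\frac12\mathbb Z$ and have distinct absolute values. As $V$ is not a BGG type, either $x$ is not congruent to these entries, or the weight is singular. In both cases, passing to $U$ can change $x$ at most by a sign. So only two degrees can occur in $H_*(J(V))$. The lowest degree of the generators increases strictly along a minimal free resolution, whence $H_j(J(V))=0$ for $j\ge2$.

(2) By (1), we have $H_j(F_1\otimes\Theta)=0$ for $j\ge2$ and each $\Theta$ from 2.3(e). Thus $H_j(F_1\otimes J(V^+))\cong H_{j+1}(F_1\otimes J(V))$, and it suffices to treat $i=0$.

The module $\bar J=J_0(F)/F$ is contragredient to $Z_1(F)$. Outside the even case the two are isomorphic. In the even case, each of them is an extension built from $Q_1(F)$ and the free module $P_n(F)$. Hence always
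$$H_j(F_1\otimes\bar J)\cong H_j(F_1\otimes Z_1(F))\cong H_{j+1}(F_1\otimes F),\qquad j\ge2.$$
The connecting maps $H_j(F_1\otimes\bar J)\to H_{j-1}(F_1\otimes F)$ therefore vanish for $j\ge2$, by 2.3(a). The long exact sequence for $0\to F\to J_0(F)\to\bar J\to0$ gives the claim. $\square$

**4.2. Depth in the even case.** In this subsection and the next one we consider the even case only. Let $q\in A$ be the invariant quadratic form. We shall need two conditions on a module $Y$:

- (d1) $H^0(\mathfrak g_1,Y)=0$;
- (d2) $q$ acts injectively on $Y$, and $H^0(\mathfrak g_1,Y)=H^1(\mathfrak g_1,Y)=0$.

If $Y$ satisfies (d2), then $Y/qY$ satisfies (d1). Both conditions are preserved by tensoring with any module $Y'$, as the filtration by the degrees of $Y'$ shows.

The module $J(V)$ satisfies (d1) unless $V$ is initial. Indeed, the vectors killed by a power of $\mathfrak m$ form a finite dimensional $\mathfrak g$-submodule. Consequently $W\subset J_2$ satisfies (d1), and so does $Z\subset P_1$.

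**Lemma.** *If $Y_1$ and $Y_2$ are finitely generated over $A$ and satisfy* (d1), *then $Y_1\otimes Y_2$ satisfies* (d2).

*Proof.* The only $\mathfrak g_0$-invariant primes of $A$ are $0$, $(q)$ and $\mathfrak m$. So the associated primes of the $Y_i$ are among $0$ and $(q)$. View $Y=Y_1\otimes Y_2$ as a module over $A\otimes A$, with variables $\xi'$ and $\xi''$. Its associated varieties are products whose factors are the null cone or the whole space. The polynomial $q(\xi'+\xi'')$ vanishes identically on none of them, so $q$ acts injectively.

It remains to show that $Y$ has depth at least two at every prime containing the elements $\xi'+\xi''$. At the origin the depths of the two factors add up, and both are positive. Away from the origin, each $Y_i$ has projective dimension at most one, because the locus where this fails is invariant and has codimension at least two. At the remaining primes in question, $Y$ thus has projective dimension at most two. These primes have height at least $n\ge4$, and the Auslander–Buchsbaum formula concludes the proof. $\square$

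**4.3. Comparison of $Z$ and $W$.** By 2.3(b), $R$ has the free resolution $0\to P_n\to P_{n-1}\to R\to0$, and it is locally free away from the origin. Thus $H_j(R\otimes Y)=0$ for $j\ge2$. The module $\operatorname{Tor}_1^A(R,Y)$ is supported at $\mathfrak m$ and embeds into a sum of copies of $Y$, so it vanishes if $Y$ satisfies (d1). Put
$$\Xi(Y)=\ker\bigl(H_0(R\otimes Y)\to H_0(Z\otimes Y)\bigr).$$
The sequences $0\to R\to Z\to Q\to0$ and $0\to Q\to W\to R\to0$ show the following.

$(*)$ *Assume that $V'$ does not occur in $H_1(R\otimes Y)$. Then, on the $V'$-isotypic parts, the map $H_j(Z\otimes Y)\to H_j(W\otimes Y)$ is bijective for $j\ge2$, and for $j=1$ it is injective with cokernel $\Xi(Y)$.*

Write $U^\dagger=U^*\otimes\Lambda^n\mathfrak g_1$ and $\Omega^r=J(\Lambda^r\mathfrak g_1)$. Note that $V'$ is terminal if and only if $V'^\dagger$ is initial.

**Lemma.** *If $Y$ is a $\mathfrak g$-module and $Y'=Y\otimes J(V'^\dagger)$ satisfies* (d2), *then $V'$ does not occur in $\Xi(Y)$.*

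*Proof.* We first show that $\Xi(Y')=0$. Viewed in $R\otimes_AY'$, it is a quotient of $\operatorname{Tor}^A_1(Q,Y')$. So it is killed by a power of $q$, since $Q$ is a torsion module. But $q$ acts injectively on $R\otimes_AY'$, because $\operatorname{Tor}_1^A(R,Y'/qY')=0$.

By Frobenius reciprocity, we have to extend each $\mathfrak g$-homomorphism $\psi\colon R\otimes Y\to J(V')$ to $Z\otimes Y$. Pairing with $J(V'^\dagger)$ gives a homomorphism $R\otimes Y'\to\Omega^n$. As $\Xi(Y')=0$, it extends to a homomorphism $\Psi\colon Z\otimes Y'\to\Omega^n$.

For homogeneous $y\in Z\otimes Y$, write $\Psi_y\colon J(V'^\dagger)\to\Omega^n$ as a formal sum $\sum a_\alpha(x)\partial^\alpha$. The translations act nilpotently on $y$, so the degrees of the polynomials $a_\alpha$ are bounded. By homogeneity the sum is then finite. Now take the formal adjoint. The map $y\mapsto\Psi_y^*(1)\in J(V')$ is $\mathfrak g$-equivariant and extends $\psi$. $\square$

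**4.4. The number of leading terms.** We return to the general setting. For $k\ge1$ put $x_k=[S^k\mathfrak g\otimes F:F']$ if $V\subset H_i(F)$ and $V'\subset H_{i+2k+1}(F')$ for some $i$, $F$, $F'$. Otherwise put $x_k=0$. Let $x_0=1$ if there is a non-zero flat operator $J(V)\to J(V')$ of positive order, and $x_0=0$ otherwise. By 2.3(a) and (d), at most one of the numbers $x_k$ is non-zero.

**Theorem.**

1. *For $k\ge e$, every element of $T^0(S^kW\otimes J(V))$ is the leading term of an invariant operator.*
2. *For $k\ge e+1$, and for $k=0$, this space has dimension $[S^kW\otimes V:V']+x_k$.*

*Proof.* We claim that for $k\ge e+1$ and $j\ge1$, the map $\sigma$ induces isomorphisms
$$T^j(S^kW\otimes J(V))\cong T^j(S^kZ\otimes J(V)).\tag{3}$$
Only the even case needs an argument. In the tensor power $Z^{\otimes k}$, replace the factors $Z$ by $W$ one at a time. At each step, the product $Y$ of the other factors consists of $J(V)$ and $k-1$ copies of $Z$ or $W$. It satisfies (d1). Moreover, $Y\otimes J(V'^\dagger)$ has at least $k+1-e\ge2$ finitely generated factors satisfying (d1). So 4.2 and 4.3 apply. Taking invariants of the symmetric group gives (3), and then 3.4 proves (1).

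For $k=0$, assertion (2) is 2.3(d). For $k\geq 1$, let $\varepsilon\in\operatorname{Ext}^2_{\mathfrak g}(\mathfrak g,Z)$ be the class of
$$0\to Z\to P_1\to P_0\to\mathfrak g\to0.$$
The middle terms stay free after tensoring with any $Y$. So composition with $\varepsilon$ gives $T^j(Z\otimes Y)\cong T^{j+2}(\mathfrak g\otimes Y)$ for $j\ge1$. Since $\varepsilon$ has even degree, $\varepsilon^{\otimes k}$ commutes with the symmetric group. Together with (3), this yields
$$T^j(S^kW\otimes J(V))\cong T^{j+2k}(S^k\mathfrak g\otimes J(V)),\qquad j\ge1.$$

By 4.1, this vanishes unless $V\subset H_i(F)$ and $V'\subset H_a(F')$. In that case put $r=a-i-2k$. The space has dimension $[S^k\mathfrak g\otimes F:F']$ for $j=r$ and for $j=r-1$, and it is zero for the other $j\geq 1$. In the alternating sum over $j\ge1$, the two contributions cancel if $r\ge2$, and a single one remains if $r=1$. Formula (1) now gives (2). $\square$

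## 5. The classification

**5.1. Deformable operators.** A *family* is a polynomial $f_t$ in $t$ such that $f_t\in\operatorname{Inv}(V[t],V'[t])$ for all $t$. The operators $f_0$ obtained in this way are called *deformable*, and they form the subspace $\operatorname{Def}(V,V')$. The *zero order term* of an operator is its restriction to constant sections and to $h\in\Sigma$.

**Proposition.** *For all but countably many $t$, the zero order term gives an isomorphism*
$$\operatorname{Inv}(V[t],V'[t])\cong\bigoplus_k\operatorname{Hom}_{\mathfrak g_0}(S^kW\otimes V,V').$$
*For all $V$ and $V'$, we have $\dim\operatorname{Def}(V,V')=\chi(V,V')$.*

*Proof.* For all but countably many $t$, we have $e=0$ and the factor in (2) is non-zero for all $U$ of higher degree than $V$. Then $J(V[t])$ is generated by the constants, and so it is free on $V$. Thus $S^kW\otimes J(V[t])$ is free on $S^kW\otimes V$, and the first claim follows from 4.4(1).

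The conditions in 3.1 form a system of linear equations, with coefficients polynomial in $t$, on the finite dimensional space of $\mathfrak g_0$-equivariant maps. Its polynomial solutions form a direct summand of a free $\mathbb C[t]$-module. The rank of this summand is the generic dimension $\chi(V,V')$, and evaluation at $t=0$ gives a space of the same dimension. $\square$

In particular, the families can be computed by prescribing the zero order term, solving linear equations, and clearing the denominators.

**5.2. Cup products.** Let $V\subset H_i(F)$ and $V'\subset H_a(F')$. We recall the natural operators from [Calderbank, Diemer, 01]. The splitting operator $L$ maps sections of the bundle induced by $V$ to $i$-forms with values in the tractor bundle induced by $F$. The projection $p$ maps $a$-forms with values in the tractor bundle of $F'$ to sections of the bundle induced by $V'$. On the flat model they are homomorphisms
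$$L\colon J(V)\to\Omega^i\otimes F,\qquad p\colon\Omega^a\otimes F'\to J(V'),$$
and the components of the BGG operators are $p\circ d\circ L$.

The curvature $\kappa$ of the normal Cartan connection is a two-form with values in the adjoint tractor bundle. Its linear part is a $\mathfrak g$-homomorphism $\kappa_1\colon W\to\Omega^2\otimes\mathfrak g$. The composition $p\kappa_1\colon W\to J_2$ is the linearized Weyl or Cotton tensor, and so it is non-zero.

If $a=i+2k+1$ and $\varphi\in\operatorname{Hom}_{\mathfrak g}(S^k\mathfrak g\otimes F,F')$, we define the invariant operator
$$D_\varphi s=p\,\varphi(\underbrace{\kappa\wedge\dots\wedge\kappa}_{k}\wedge\, d^\nabla Ls),$$
where $d^\nabla$ is the covariant exterior derivative of the tractor connection. It belongs to $I^k$. Its leading term is obtained by substituting $\kappa_1$ and the flat operators.

To study these operators we need some Ext groups. Put $\mathcal H^r=\operatorname{Ext}^r_{\mathfrak g}(\mathbb C,\Omega^r)=\operatorname{End}_{\mathfrak g_0}(\Lambda^r\mathfrak g_1)$. This space is one dimensional, except for $r=m$ in the even case. For every finite dimensional $\mathfrak g$-module $F_1$, Frobenius reciprocity and 2.3(a) give
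$$\operatorname{Ext}^j_{\mathfrak g}(F_1,\Omega^r\otimes F)=\begin{cases}\mathcal H^r\otimes\operatorname{Hom}_{\mathfrak g}(F_1,F),&j=r,\\0,&j\ne r,\end{cases}\tag{4}$$
as well as $\operatorname{Ext}^a_{\mathfrak g}(F_1,J(V'))=\operatorname{Hom}_{\mathfrak g}(F_1,F')$.

By naturality in $F_1$, the map induced by $p$ is $\ell_{V'}\otimes\operatorname{id}$ for a linear functional $\ell_{V'}$ on $\mathcal H^a$. The space $\operatorname{Ext}^i_{\mathfrak g}(F,J(V))$ has a single generator $\gamma$, and we write $L_*\gamma=\gamma_V\otimes\operatorname{id}_F$ with $\gamma_V\in\mathcal H^i$.

Finally, $\beta(d)$ is the wedge product with the class $c\in\mathcal H^1$ of the cocycle $\xi\mapsto d\mu_\xi$, up to sign. This class is a non-zero multiple of the identity of $\mathfrak g_1$. Hence $c^r$ is a non-zero multiple of the identity of $\Lambda^r\mathfrak g_1$, for all $r\le n$.

**5.3. Proposition.** *Let $e=0$ and $k\ge1$. If $D_\varphi$ is deformable, then $\varphi=0$.*

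*Proof.* Take a family through $D_\varphi$, substitute $h=\tau z$, and keep the part of order $k$ in $z$. This gives a family of $\mathfrak g$-homomorphisms through
$$\psi(z_1,\dots,z_k,s)=p\,\varphi(\kappa_1\sigma z_1\wedge\dots\wedge\kappa_1\sigma z_k\wedge dLs).$$
So $\beta(\psi)=0$. We shall compute the composition of $\beta(\psi)$ with $\varepsilon^{\otimes k}\otimes\gamma$.

The map $p\kappa_1\sigma$ is non-zero on the generators $H_2(\mathfrak g)$ of $Z$. This restriction represents the class $(p\kappa_1\sigma)_*\varepsilon$, which is therefore non-zero. For conformal structures with $n=4$, the conditions $e=0$ and $a=i+2k+1$ are incompatible. So $\mathcal H^2$ is one dimensional, and
$$(\kappa_1\sigma)_*\varepsilon=\alpha\,c^2\otimes\operatorname{id}_{\mathfrak g},\qquad\alpha\ne0.$$

By the Leibniz rule, $\beta(\psi)$ is the sum of three terms, involving $\beta(p)$, $\beta(d)$ and $\beta(L)$. After the composition, the first term contains $(dL)_*\gamma\in\operatorname{Ext}^i_{\mathfrak g}(F,\Omega^{i+1}\otimes F)$. The last one contains $\beta(L)\gamma\in\operatorname{Ext}^{i+1}_{\mathfrak g}(F,\Omega^i\otimes F)$. Both vanish by (4). Hence
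$$\beta(\psi)\circ(\varepsilon^{\otimes k}\otimes\gamma)=\pm\alpha^k\,\ell_{V'}(c^{2k+1}\gamma_V)\,\varphi .\tag{5}$$

It remains to prove that the scalar factor is non-zero. Consider any component $D\colon J(V)\to J(V^+)$ of a BGG operator. By 4.1(2), $V^+$ does not occur in $H_j(J(V))$ for $j\ge2$, and by 2.3(d) it occurs once for $j=0$. Formula (1) shows that $\operatorname{Ext}^1_{\mathfrak g}(J(V),J(V^+))$ is one dimensional. It is spanned by $\beta(D)$, by 2.4.

For the module $\Theta$ of 2.3(e), we have $\operatorname{Ext}^*_{\mathfrak g}(F,\Theta)=0$, because the infinitesimal character of $J(V_s)$ is singular. So the class of that extension does not annihilate $\gamma$, and therefore $\beta(D)\gamma\ne0$. The computation (5) with $k=0$ now gives
$$\ell_{V^+}(c\gamma_V)\ne0.$$
At least one of $\mathcal H^i$ and $\mathcal H^{i+1}$ is one dimensional. So $c\gamma_V$ is a non-zero multiple of $c^{i+1}$, and $\ell_{V^+}(c^{i+1})\ne0$.

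Apply this to an arrow starting at $V$ and to an arrow ending at $V'$. Then $c^{2k+1}\gamma_V$ is a non-zero multiple of $c^a$, and $\ell_{V'}(c^a)\ne0$. Thus (5) forces $\varphi=0$. $\square$

**5.4. Theorem.** *Consider projective structures of dimension $n\ge2$, or conformal structures of dimension $n\ge3$. Let $V$ and $V'$ be irreducible. For conformal structures of even dimension, assume that $V$ is not initial and $V'$ is not terminal. Then*
$$\operatorname{Inv}(V,V')=\operatorname{Def}(V,V')\oplus\operatorname{Exc}(V,V'),\qquad\dim\operatorname{Def}(V,V')=\sum_{k\ge0}[S^kW\otimes V:V'],$$
*where the space $\operatorname{Exc}(V,V')$ is as follows.*

1. *If there is a non-zero flat operator of positive order from $V$ to $V'$, it is the line spanned by any curved analogue of this operator.*
2. *If $V\subset H_i(F)$ and $V'\subset H_{i+2k+1}(F')$ with $k\ge1$, it consists of the operators $D_\varphi$, and it is isomorphic to $\operatorname{Hom}_{\mathfrak g}(S^k\mathfrak g\otimes F,F')$.*
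3. *In all other cases it is zero.*

*Proof.* By 4.4, the dimension of $\operatorname{Inv}(V,V')$ is $\chi(V,V')+\sum_kx_k$. By 5.1, the deformable operators account for $\chi(V,V')$. In case (1), a curved analogue exists by 4.4(1). It is not deformable, by 2.4 applied to the restriction of a family to $h=0$. In case (2), Proposition 5.3 shows that $\varphi\mapsto D_\varphi$ is injective modulo the deformable operators. So in each case we have found a complement of the required dimension. $\square$

## 6. Remarks on applications

**6.1. The extremal bundles.** Let us consider the even case with $e=1$. Taking formal adjoints identifies $\operatorname{Inv}(V,V')$ with $\operatorname{Inv}(V'^\dagger,V^\dagger)$, so we may assume that $V$ is initial. The answer involves the finite dimensional $\mathfrak g_0$-module $\Xi(F)$ from 4.3.

**Proposition.** *In the even case, let $V=H_0(F)$ and let $V'$ be non-terminal. Then all leading terms extend to invariant operators, and*
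$$\dim\operatorname{Inv}(V,V')=\chi(V,V')+\sum_kx_k+[\Xi(F):V'].$$

*Proof.* By 2.3(d), the only flat operator of positive order in question is the first BGG operator, and it has a curved analogue. In view of 4.4, it remains to count the leading terms of curvature degree one.

Put $J=J_0(F)$ and $\bar J=J/F\subset J_1(F)$. The module $\bar J$ satisfies (d1). So $H_1(R\otimes\bar J)=0$, and by 4.2 and 4.3 the type $V'$ does not occur in $\Xi(\bar J)$. Further, $H_1(R\otimes F)\cong H_n(\mathfrak g\otimes F)$ contains only terminal types. Thus $(*)$ applies to $Y=J$. Compared with the count in 4.4, the dimension of $T^1$, and hence that of $T^0$, increases by $[\Xi(J):V']$.

The map $H_1(Z\otimes J)\to H_1(Z\otimes\bar J)$ is identified with $H_3(\mathfrak g\otimes J)\to H_3(\mathfrak g\otimes\bar J)$, which is surjective by the proof of 4.1. Hence $H_0(Z\otimes F)\to H_0(Z\otimes J)$ is injective. The same holds with $R$ in place of $Z$, since $H_1(R\otimes\bar J)=0$. Passing to the kernels, we obtain the exact sequence $0\to\Xi(F)\to\Xi(J)\to\Xi(\bar J)$. So $[\Xi(J):V']=[\Xi(F):V']$. $\square$

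**6.2. Remark.** The dimension of $\operatorname{Inv}(V,V')$ is now known, unless we are in the even case with $V$ initial and $V'$ terminal. There Theorem 4.4 extends all leading terms of curvature degree at least two, and it counts those of degree at least three. We have not determined the number of operators of lower degrees. These pairs include the non-existence results of [Graham, 92] and [Gover, Hirachi, 04], so 4.4(1) cannot hold for them with $k=0$.

**6.3. Examples.** Let us restrict ourselves to conformal geometry, and write $\mathcal E[w]$ for the densities of weight $w$. The description in 2.3 shows that $W$ contains no scalars.

**1.** Let $n\ge7$, and consider operators $\mathcal E[w]\to\mathcal E[w-6]$ with $e=0$. The module $W$ consists of the Weyl tensors in degree two and of two irreducible components in degree three. In degree four it contains the symmetry type of the Weyl tensor once. This gives three quadratic scalars of degree six, and there are two cubic ones. So the space of invariant operators has dimension five. The only exception is $w=3-n/2$, where the curved cube of the Laplacian raises the dimension to six.

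**2.** Let $n=3$. Since $W$ contains no scalars, an operator between densities with a leading term linear in the Cotton tensor must come from case (2) of 5.4. Then $F$ and $F'$ are trace-free symmetric powers of the standard representation, of orders $w$ and $w'$. The multiplicity $[\mathfrak g\otimes F:F']$ is one for $w=w'\ge1$, and zero otherwise. Thus such operators exist exactly for $\mathcal E[w]\to\mathcal E[-3-w]$, $w=1,2,\dots$, and they are unique up to scale and terms of higher curvature degree. For $w=1$ we get the contraction of the Cotton–York tensor with the first BGG operator.

**3.** In the even case, $\Xi(\mathbb C)=H_{n-1}(\mathfrak g)$. So, among the non-terminal targets, the operators on functions deviate from the count in 5.4 only for the bundle of the Fefferman–Graham obstruction tensor, and there by exactly one. For $n=4$, each of the three summands in 6.1 contributes one operator of curvature degree one. A basis consists of the multiplication by the Bach tensor and the two operators $s\mapsto D_2(sK_\pm)$, where $K_\pm$ are the two halves of the Weyl curvature. In particular, the restriction in Theorem 5.4 cannot be dropped.
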